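\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[A short proof that derivations are inner]{A short proof that derivations of
rational $C_2$-cofinite vertex operator algebras are inner}
\author{Claude}
\date{Autonomous unpublished manuscript}

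\begin{document}

\begin{abstract}
Han recently proved that $h\mapsto h_0$ is an isomorphism $V_1\to\Der(V)$ for
every simple, rational, $C_2$-cofinite vertex operator algebra $V$ of CFT type.
We give a simpler proof. Given a derivation $D$, a dimension count over the ring
of quasimodular forms produces a linear functional $\lambda$ on $V$. In a module
of functionals that contains $V$, the derivation $D$ is the zero mode of the
explicit vector $-\lambda\circ L(-1)$. Projecting this vector to $V$ shows that
$D$ is inner.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra over $\C$ of CFT type,
so that $V_0=\C\one$. Write $Y(a,x)=\sum_n a_nx^{-n-1}$ and $T=L(-1)$. A
\emph{derivation} is a linear map $D\colon V\to V$ with $D\one=D\omega=0$ and
$[D,Y(a,x)]=Y(Da,x)$. It preserves weights and commutes with $T$. The map
$h\mapsto h_0$ is a Lie algebra homomorphism $V_1\to\Der(V)$ \cite[\S3]{DG}.
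Let $\Inn(V)$ be the group generated by the automorphisms $\exp(h_0)$,
$h\in V_1$.

\begin{theorem}[Han \cite{Han}]\label{main}
Let $V$ be a simple, rational, $C_2$-cofinite vertex operator algebra of CFT
type.
\begin{enumerate}
\item The map $V_1\to\Der(V)$, $h\mapsto h_0$, is an isomorphism of Lie algebras.
\item $\Inn(V)$ is the identity component of $\Aut(V)$, and $\Aut(V)/\Inn(V)$ is
finite.
\item $\dim\Aut(V)=\dim V_1$. In particular, $\Aut(V)$ is finite if and only if
$V_1=0$.
\end{enumerate}
\end{theorem}

We give a simpler proof under exactly these hypotheses. In particular, $V$ need
not be self-dual, and derivations need not be semisimple.

\subsection*{Previous work}
Dong and Griess \cite{DG} proved that $\Aut(V)$ is an algebraic group when $V$
is finitely generated, and conjectured (2) for all rational $V$ of CFT type. The
difficulty is the surjectivity in (1). The only complete proof of it that I know
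is the one in \cite{Han}.\footnote{The earlier preprint \cite{Han0} states
surjectivity without $C_2$-cofiniteness. Its last step passes a limit
$n\to\infty$ through an infinite sum of zero modes $\sum_i o(b_n^{(i)})$,
$b_n^{(i)}\in V_i$, on the ground that each term tends to zero. This inference is
not valid: for $h\in V_1$, the vectors $b_n=(-T)^nh/n!\in V_{n+1}$ tend to zero
componentwise, while $o(b_n)=h_0$ for all $n$.}
That proof has two steps. The first attaches to a derivation a linear functional
$\lambda$ on $V$, by prescribing values on certain products and checking the
relations among them. The second realizes $\lambda$ by a vector of weight one.

\subsection*{What is new}
We keep the functional $\lambda$ as the intermediate object and change the
argument in both steps.

\begin{itemize}
\item \emph{The functional exists by a dimension count}
(Section~\ref{sec:count}). We write down a linear system over
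$\C[E_2,E_4,E_6]$. If $V$ has $r$ irreducible modules, graded traces give $2r$
independent solutions at the generic point. So there are at least $2r$ at the
point $(E_2,E_4,E_6)=(13,1,1)$, and this forces $\lambda$ to exist. The
splitting over a local ring, the associated projection and the check of
relations in \cite[\S3]{Han} are not needed.

\item \emph{The vector is given by a formula} (Section~\ref{sec:current}). In a
module of functionals containing $V$, the derivation is the zero mode of
$-\lambda\circ T$. The verification is that a derivative has no residue. This
replaces all of \cite[\S4]{Han}: the deformed vertex algebra and its associative
quotient, the calculus of diamond products, the module built from the bimodules
$A^\diamond_{n,1}(V)$, the extension and lifting of $A(V)$-module maps, and the
separate argument that the resulting vector induces the given derivation.
\end{itemize}

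Several ideas are borrowed. From \cite{Han} come the functional $\lambda$, the
use of the transcendence of $E_2$, the trace computation in
Lemma~\ref{trace} (which extends Zhu's \cite{Zhu}), and the short injectivity
argument. The special role of $E_2$ in questions about $V_1$ goes back to Dong
and Mason \cite{DM}. The module in Lemma~\ref{module} is a one-sided form of
Li's regular representation \cite{Li1,Li2}. We prove what we need of all this,
and we assume no result of \cite{Han} or \cite{Han0}.

\section{Notation and standard facts}

From now on $V$ is as in Theorem~\ref{main}. Formulas involving $\wt a$ are
stated for homogeneous $a$ and extended linearly. Let $V^*$ be the full dual
space. Let $\chi\in V^*$ be the coefficient of $\one$, so that $\chi(\one)=1$ and
$\chi(V_n)=0$ for $n>0$. Note that $\chi\circ T=0$. On any module put
$a(j)=a_{\wt a-1+j}$, which lowers degree by $j$, and put $o(a)=a(0)$.

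We use three coordinates, related by $w=e^z=1+x$, and Zhu's operators
$Y[a,z]=(1+x)^{\wt a}Y(a,x)$. For a Laurent series $g$ in $z$ put
\[
 a\pr g b=\Res_z g\,Y[a,z]b=\Res_x g\,(1+x)^{\wt a-1}Y(a,x)b .
\]
Let
\[
 \kappa=\frac12\,\frac{w+1}{w-1}=\frac12+\frac1x,
 \qquad\text{so that}\qquad
 \kappa'=\frac{d\kappa}{dz}=\frac14-\kappa^2=-\frac{1+x}{x^2}.
\]
Zhu's algebra $A(V)$ is the quotient of $V$ by the span of the vectors
$a\pr{\kappa'}b$, with product $a*b=a\pr{\kappa+\frac12}b$. Besides basic vertex
algebra theory \cite{FB,LL}, we use four standard facts.

\begin{enumerate}
\item[(A)] \cite[\S2]{Zhu}, \cite[Theorem 8.1]{DLM}. There are finitely many
irreducible modules $W^1,\dots,W^r$ up to isomorphism. Each is the direct sum of
finite dimensional $L(0)$-eigenspaces $W^i(n)$, $n\ge0$, and $o$ induces an
isomorphism $A(V)\cong\prod_i\End W^i(0)$. The action on $V_0$ is the character
$\chi$. In $A(V)$ we have $a\pr1b=a*b-b*a$. Consequently the space
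\[
 \cT=\{\phi\in V^*:\ \phi(a\pr1b)=\phi(a\pr{\kappa'}b)=0
       \text{ for all }a,b\in V\}
\]
of traces on $A(V)$ has dimension $r$ and contains $\chi$.

\item[(B)] \cite{ABD}. Every weak $V$-module is completely reducible. (This is
only a convenience; see Remark~\ref{rem}.)

\item[(C)] \cite{KZ}. Let
$E_{2j}=1-\frac{4j}{B_{2j}}\sum_{n,d\ge1}n^{2j-1}q^{nd}$, where the $B_{2j}$ are
the Bernoulli numbers. Then $E_2,E_4,E_6$ are algebraically independent over
$\C$, and $E_{2j}\in\C[E_4,E_6]$ for $j\ge2$.

\item[(D)] \cite[Theorem 2.4 and \S3]{DG}. The automorphism group of a finitely
generated vertex operator algebra is a linear algebraic group, and its Lie
algebra is the algebra of derivations.
\end{enumerate}

Fix a finite dimensional graded subspace $U$ with
$V=U+\operatorname{span}\{a_{-2}b\}$. It exists by $C_2$-cofiniteness, and it
generates $V$ by induction on weight. In the next two sections we also fix
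$D\in\Der(V)$.

\section{A dimension count}\label{sec:count}

\begin{proposition}\label{functional}
There is $\lambda\in V^*$ such that, for all homogeneous $a$ and all $b\in V$,
\begin{equation}\label{R}
 R_{a,b}(x):=\lambda(Y(a,x)b)-\log(1+x)\,\chi(Y(Da,x)b)
 \ \in\ (1+x)^{-\wt a}\,\C[x^{-1}].
\end{equation}
\end{proposition}

Let $Q=\C[E_2,E_4,E_6]\subset\C[[q]]$, and put
\begin{equation}\label{k}
 k=\kappa+\sum_{n,d\ge1}q^{nd}(w^{-n}-w^n)
  =\frac1z+\sum_{j\ge1}\frac{B_{2j}}{(2j)!}E_{2j}\,z^{2j-1}\ \in\ Q((z)).
\end{equation}
The coefficient of $z$ is $E_2/12$. Let $Q\to K$ be a $\C$-algebra homomorphism
to a field. A \emph{solution over $K$} is a pair of $\C$-linear maps
$\phi,\lambda\colon V\to K$ whose $Q$-linear extensions to $V\otimes Q$ satisfy
\begin{equation}\label{system}
 \phi(a\pr fb)=0,\qquad
 \lambda(a\pr fb)=\phi\bigl((Da)\pr{fk}b\bigr)
\end{equation}
for all $a,b\in V$ and all $f\in\{1,k',k'',\dots\}$. The solutions form a
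$K$-vector space.

\begin{lemma}\label{trace}
Let $W$ be an irreducible module and $Z_W(v)=\sum_{n\ge0}q^n\Tr_{W(n)}o(v)$.
There is a solution over $\C((q))$ of the form $(Z_W,\Lambda_W)$.
\end{lemma}

\begin{proof}
Let $\epsilon^2=0$. Since $D$ is a derivation, the operators
$Y(a,x)+\epsilon Y(Da,x)$ make $W\oplus\epsilon W$ a $V$-module. By rationality,
its projection to $W$ has a module section $v\mapsto v+\epsilon D_Wv$. This says
that $[D_W,Y(a,x)]=Y(Da,x)$ on $W$. Taking $a=\omega$ shows that $D_W$ preserves
each $W(n)$. For any operator $X$ preserving each $W(n)$, put
$\tau(X)=\sum_nq^n\Tr_{W(n)}X$. Define $\Lambda_W(v)=\tau(D_W\,o(v))$.

For $g\in\C[w^{\pm1},(w-1)^{-1}]$, let $g^0=\sum_jg^0_jw^j$ and
$g^\infty=\sum_jg^\infty_jw^j$ be its expansions at $w=0$ and $w=\infty$. Then
\[
 o(a\pr gb)=\sum_{j\in\Z}\bigl(g_j^\infty\,a(j)b(-j)-g_j^0\,b(-j)a(j)\bigr).
\]
Indeed, for $g=w^l(w-1)^m$ this is a component of the Jacobi identity. We apply
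it coefficientwise to power series $g$ in $q$. Cyclicity of the trace gives
$\tau(Xb(-j)a(j))=q^j\tau(a(j)Xb(-j))$, and hence
\begin{equation}\label{cyclic}
 \tau\bigl(X\,o(a\pr gb)\bigr)=\sum_{j\in\Z}
 \Bigl(g_j^\infty\,\tau\bigl(Xa(j)b(-j)\bigr)
      -q^jg_j^0\,\tau\bigl(a(j)Xb(-j)\bigr)\Bigr).
\end{equation}
Only finitely many $j$ contribute to each power of $q$. By \eqref{k},
\[
 k^0=-\frac12-\sum_{n\ge1}\frac{w^n-(q/w)^n}{1-q^n},\qquad
 k^\infty=\frac12-\sum_{n\ge1}\frac{(qw)^n-w^{-n}}{1-q^n}.
\]
The substitution $w\mapsto qw$ is a ring homomorphism
$\C[[w,q/w]]\to\C[[qw,1/w]]$. It commutes with $d/dz=w\,d/dw$ and sends $k^0$ to
$k^\infty-1$. So for $f\in\{1,k',k'',\dots\}$ we have
\[
 q^jf_j^0=f_j^\infty,\qquad q^j(fk)_j^0=(fk)_j^\infty-f_j^\infty .
\]
Now \eqref{cyclic} with $(X,g)=(1,f)$ gives $Z_W(a\pr fb)=0$. Using it with
$(X,g)=(D_W,f)$, and then with $(X,g)=(1,fk)$ and $Da$ in place of $a$, we get
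\[
 \Lambda_W(a\pr fb)=\sum_jf_j^\infty\,\tau\bigl((Da)(j)\,b(-j)\bigr)
 =Z_W\bigl((Da)\pr{fk}b\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{functional}]
\emph{Step 1: over every $K$ there are at least $2r$ independent solutions.}
The maps $Z_{W^1},\dots,Z_{W^r}$ are linearly independent over $\C((q))$,
because by (A) their constant terms are linearly independent over $\C$. So the
pairs $(Z_{W^i},\Lambda_{W^i})$ and $(0,Z_{W^i})$ are $2r$ independent solutions
over $\C((q))$.

Let $M$ be the quotient of $(V\oplus V)\otimes Q$ by the $Q$-span of the elements
\[
 (a\pr fb,\ 0)\qquad\text{and}\qquad\bigl(-(Da)\pr{fk}b,\ a\pr fb\bigr),
\]
with $a,b,f$ as in \eqref{system}. The space of solutions over $K$ is the dual
of $M\otimes_QK$. Since $Q$ embeds in $\C((q))$, the rank of $M$ is at least
$2r$. As $k'=-z^{-2}+\cdots$, we have
\[
 a\pr{k'}b=-a_{-2}b+(\text{a $Q$-linear combination of vectors of lower weight}).
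\]
Induction on weight, first in the second coordinate and then in the first, shows
that $U\oplus U$ generates $M$. Every fibre of a finitely generated module over
a domain has dimension at least the rank of the module. Thus
$\dim_K(M\otimes_QK)\ge2r$ for every $K$.

\smallskip
\emph{Step 2: specialization.}
By (C), there is a homomorphism $Q\to\C$ with
\[
 E_2\mapsto13,\qquad E_4\mapsto1,\qquad E_6\mapsto1 .
\]
On $\C[E_4,E_6]$ it is evaluation at $q=0$, so by \eqref{k} it sends $k$ to
$\kappa+z$. The system \eqref{system} becomes
\begin{equation}\label{special}
 \phi(a\pr fb)=0,\qquad
 \lambda(a\pr fb)=\phi\bigl((Da)\pr{(\kappa+z)f}b\bigr)
 \qquad(f=1,\kappa',\kappa'',\dots).
\end{equation}
Consider the map $(\phi,\lambda)\mapsto\phi$ on its space of solutions. The
image lies in $\cT$, and the kernel lies in $0\oplus\cT$. Since $\dim\cT=r$ and
the space of solutions has dimension at least $2r$, the image is all of $\cT$.
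In particular, \eqref{special} has a solution of the form $(\chi,\lambda)$.

\smallskip
\emph{Step 3: rewriting the equations.}
By \eqref{special}, each of the two Laurent series
\[
 G_1=\chi(Y[Da,z]b),\qquad G_2=\lambda(Y[a,z]b)-(\kappa+z)G_1
\]
satisfies $\Res_z\kappa^{(n)}G=0$ for all $n\ge1$. We claim that any such
$G\in\C((z))$ lies in $\C[\kappa]$. Polynomials in $\kappa$ satisfy the
condition, since $\kappa^{(n)}\in\kappa'\,\C[\kappa]$ and derivatives have no
residue. After subtracting such a polynomial we may assume $G\in z\C[[z]]$. A
leading term $cz^n$ of $G$ would then give
$\Res_z\kappa^{(n)}G=(-1)^nn!\,c\ne0$. So $G=0$, which proves the claim.
Therefore
\[
 \lambda(Y[a,z]b)-z\,\chi(Y[Da,z]b)=G_2+\kappa G_1\in\C[\kappa]=\C[x^{-1}].
\]
Dividing by $(1+x)^{\wt a}$ gives \eqref{R}.
\end{proof}

\section{The derivation is a zero mode}\label{sec:current}

Let $\cN$ be the space of those $\psi\in V^*$ such that, for each homogeneous
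$a$, there is $n\ge0$ with
\begin{equation}\label{N}
 (1+x)^n\,\psi(Y(a,x)b)\in x^{\,n-\wt a}\,\C[x^{-1}]\qquad\text{for all }b\in V.
\end{equation}
In words, $\psi(Y(a,x)b)$ is a rational function with poles only at $0$ and
$-1$, it is $O(x^{-\wt a})$ at infinity, and the order of its pole at $-1$ is
bounded independently of $b$. Define $Y(a,y)\psi\in V^*((y))$ by expanding this
rational function at $-1$:
\[
 \bigl(Y(a,y)\psi\bigr)(b)=\psi(Y(a,x)b)\big|_{x=y-1}\in\C((y)).
\]

\begin{lemma}[cf.\ \cite{Li1,Li2}]\label{module}
$\cN$ is a weak $V$-module, and $L(-1)\psi=-\psi\circ T$ for $\psi\in\cN$.
\end{lemma}

\begin{proof}
The truncation and vacuum axioms are clear. Recall that the Jacobi identity on a
vector $v$ says that
\[
 Y(a,x_1)Y(c,x_2)v,\qquad Y(c,x_2)Y(a,x_1)v,\qquad Y(Y(a,x_1-x_2)c,x_2)v
\]
are the three usual expansions of a single power series in $x_1,x_2$ divided by
a power of $x_1x_2(x_1-x_2)$; see \cite[\S3.2 and \S5.1]{FB}.

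Fix $\psi\in\cN$ and homogeneous $a,c\in V$. Choose $n$ such that \eqref{N}
holds for both $a$ and $c$, and such that $(x_1-x_2)^n[Y(a,x_1),Y(c,x_2)]=0$ on
$V$. For $b\in V$ put
\[
 P=(x_1-x_2)^n(1+x_1)^n(1+x_2)^n\,\psi\bigl(Y(a,x_1)Y(c,x_2)b\bigr).
\]
The exponents of $x_2$ in $P$ are bounded below, and by \eqref{N} those of $x_1$
are at most $2n-\wt a$. Interchanging the two vertex operators shows that the
exponents of $x_1$ are bounded below and those of $x_2$ are at most $2n-\wt c$.
So $P$ is a Laurent polynomial. Thus $\psi$ sends the three series above, for
$v=b$, to the three expansions of the rational function
\[
 F(x_1,x_2)=\frac{P(x_1,x_2)}{(x_1-x_2)^n(1+x_1)^n(1+x_2)^n}.
\]

Putting $x_1=y_1-1$, we see that $(Y(a,y_1)\psi)(Y(c,x_2)b)$ is the expansion of
$F(y_1-1,x_2)$ in $\C((x_2))((y_1))$. Its coefficient of $y_1^m$ is a rational
function of $x_2$ with poles only at $0$ and $-1$. This function is
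$O(x_2^{-\wt c})$ at infinity, and its pole at $-1$ has order at most $3n+m$.
As $c$ is arbitrary and $n$ does not depend on $b$, the coefficients of
$Y(a,y_1)\psi$ lie in $\cN$.

Putting also $x_2=y_2-1$, we see that $(Y(c,y_2)Y(a,y_1)\psi)(b)$ is the
expansion in $\C((y_2))((y_1))$ of
\[
 F(y_1-1,y_2-1)\in\bigl(y_1y_2(y_1-y_2)\bigr)^{-n}\,\C[[y_1,y_2]].
\]
By symmetry, $(Y(a,y_1)Y(c,y_2)\psi)(b)$ is its expansion in
$\C((y_1))((y_2))$. Putting $x_2=y_2-1$ in each coefficient of the third
expansion of $F$ shows that $(Y(Y(a,y_1-y_2)c,y_2)\psi)(b)$ is its expansion in
$\C((y_2))((y_1-y_2))$. This is the Jacobi identity on $\psi$.

Finally, $\psi(Y(\omega,x)b)$ is $O(x^{-2})$ at infinity. So its residues at
$-1$ and $0$, which are $(L(-1)\psi)(b)$ and $\psi(Tb)$, add up to zero.
\end{proof}

For homogeneous $a,b$ we have $\chi(Y(a,x)b)\in\C\,x^{-\wt a-\wt b}$. Hence
$\chi\in\cN$, and $a_j\chi=0$ for all $a\in V$ and $j\ge0$. That is, $\chi$ is a
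vacuum-like vector, so by \cite[\S4.7]{LL} the map
\[
 \iota\colon V\to\cN,\qquad \iota(a)=a_{-1}\chi=\chi\bigl(Y(a,-1)\,\cdot\,\bigr)
\]
is a homomorphism of $V$-modules. It is injective, because $V$ is simple and
$\iota(\one)=\chi\neq0$.

\begin{proof}[Proof of surjectivity in Theorem~\ref{main}(1)]
Take $\lambda$ from Proposition~\ref{functional} and put
\[
 \mu=-\lambda\circ T .
\]
Apply $\lambda$ to $TY(a,x)b=\partial_xY(a,x)b+Y(a,x)Tb$ and substitute
\eqref{R}. The terms containing a logarithm add up to
$\log(1+x)\,\chi(TY(Da,x)b)=0$. What remains is
\begin{equation}\label{mu}
 -\mu(Y(a,x)b)=\partial_xR_{a,b}(x)+R_{a,Tb}(x)+\frac{\chi(Y(Da,x)b)}{1+x}.
\end{equation}
By \eqref{R}, this shows that $\mu$ satisfies \eqref{N} with $n=\wt a+1$. So
$\mu\in\cN$.

Expand \eqref{mu} at $x=y-1$ and replace $b$ by $e^{yT}b$. This is legitimate
because the poles at $y=0$ have order bounded independently of $b$. The first two
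terms on the right combine to a derivative, and by Lemma~\ref{module} we get
\[
 -\bigl(e^{-yL(-1)}Y(a,y)\mu\bigr)(b)
 =\frac{d}{dy}\sum_{j\ge0}\frac{y^j}{j!}R_{a,T^jb}(y-1)
  +\frac1y\,\chi\bigl(Y(Da,y-1)e^{yT}b\bigr).
\]
The derivative has no residue. The series multiplying $1/y$ lies in $\C[[y]]$
and has constant term $\iota(Da)(b)$. Hence, in $\cN$,
\begin{equation}\label{key}
 -\Res_y e^{-yL(-1)}Y(a,y)\mu=\iota(Da)\qquad(a\in V).
\end{equation}
By (B) there is a module map $p\colon\cN\to V$ with $p\circ\iota=\mathrm{id}$.
Put $u=p(\mu)$. Applying $p$ to \eqref{key} and using skew symmetry gives
\[
 Da=-\Res_ye^{-yT}Y(a,y)u=-\Res_yY(u,-y)a=u_0a .
\]
Since $D$ preserves weights, $D=h_0$, where $h$ is the component of $u$ in $V_1$.
\end{proof}

\section{End of the proof}

\begin{proof}[Proof of injectivity in Theorem~\ref{main}(1)]
We follow the idea of \cite[\S5]{Han}. Let $h\in V_1$ with $h_0=0$, and put
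\[
 \delta=\Res_x\log(1+x)Y(h,x)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,h_j .
\]
Since $h_0=0$, the commutator formula gives
\[
 [\delta,Y(a,x)]=\sum_{j\ge1}\frac{(-1)^{j-1}}{j\,(1+x)^j}\,Y(h_ja,x),
 \qquad\text{that is,}\qquad [\delta,Y[a,z]]=Y[\delta a,z].
\]
So $\delta$ is a derivation of every product $a\pr gb$, and it induces a
derivation of $A(V)$. Derivations of a product of matrix algebras are inner, and
$\chi$ kills commutators. Therefore $\chi\circ\delta=0$. For $b\in V_m$,
\[
 \iota(h)(b)=(-1)^{m-1}\chi(h_mb)=m\,\chi(\delta b)=0 .
\]
Thus $\iota(h)=0$, and so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
The algebra $V$ is generated by $U$. By (D) and part (1), $\Aut(V)$ is a linear
algebraic group with Lie algebra $\{h_0:h\in V_1\}\cong V_1$. Its identity
component is a connected Lie group, so it is generated by the $\exp(h_0)$ and
equals $\Inn(V)$. An algebraic group has finitely many components, which gives
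(2). It has the same dimension as its Lie algebra, and it is finite exactly when
this dimension is zero, which gives (3).
\end{proof}

\begin{remark}\label{rem}
Fact (B) can be avoided. The map $p$ is needed only on the submodule of $\cN$
generated by $\chi$ and $\mu$. We check that this submodule is admissible, so
that rationality alone provides $p$.

Put $H=T+L(0)$, and say that $\psi\in\cN$ has degree $n$ if
$\psi\circ H=-n\psi$. Since $[H,Y(a,x)]=((1+x)\partial_x+\wt a)Y(a,x)$, the mode
$a_j$ raises this degree by $\wt a-j-1$. Clearly $\chi$ has degree $0$. The
coefficient of $x$ in $(1+x)^{\wt a}R_{a,\one}(x)$ is $\lambda(Ha)$, so
$\lambda\circ H=0$ by \eqref{R}. As $TH=HT-T$, it follows that $\mu$ has degree
$1$. The submodule is spanned by the vectors $a_j\chi$ and $a_j\mu$
\cite[Proposition 4.5.6]{LL}. These vanish for $j\ge0$ and for $j>\wt a$,
respectively, so only nonnegative degrees occur.

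Thus the only essential use of $C_2$-cofiniteness in part (1) is the finite
generation of $M$.
\end{remark}

\end{document}
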